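\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\begin{document}

\title{\bf Study of Weak Annihilation in Rare\\
$B_c^+\to D_{d,s}^+\,l^+l^-$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the standard model rates of $B_c^+\to D_q^+l^+l^-$ ($q=d,s$ and
$l=e,\mu$) below the $J/\psi$, including the color-allowed annihilation
amplitude that is missing from the lattice QCD prediction. At leading order in
$1/N_c$, Ward identities reduce this amplitude to form factors normalized
exactly at $q^2=0$. The dominant one obeys a sum rule, three quarters of which
is saturated by the $J/\psi$ and $\psi(2S)$ with residues known from lattice
QCD and experiment. The amplitude is thereby fixed to about $15\%$, and it acts
as a shift of $C_9$ by about $+3$. For $1<q^2<6$~GeV$^2$ we find
${\rm Br}(B_c^+\to D_s^+l^+l^-)=(6.7\pm1.2)\times10^{-8}$ and
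${\rm Br}(B_c^+\to D^+l^+l^-)=(2.3\pm0.5)\times10^{-9}$, twice the values
given by the same lattice form factors without annihilation.
\end{abstract}

\section{Introduction}

The LHCb Collaboration has set a first limit on $B_c^+\to D_s^+\mu^+\mu^-$
\cite{LHCb}. There are three reasons to reconsider the standard model (SM)
prediction for this decay and for its $b\to d$ partner.
(i) They probe the same short-distance couplings as $B\to K(\pi)l^+l^-$, with a
different spectator.
(ii) Their local form factors no longer have to be modeled. Geng, Hwang and
Liu \cite{GHL} calculated them in two quark models, and other quark models and
QCD sum rules followed \cite{models}. The HPQCD Collaboration has since
obtained them in lattice QCD \cite{HPQCD}, with the result \cite{HPQCDp}
\begin{equation}
{\rm Br}(B_c^+\to D_s^+\mu^+\mu^-)_{1<q^2<6\,{\rm GeV}^2}
=(2.86\pm0.41)\times10^{-8}. \label{lat}
\end{equation}
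The recent analyses in Ref.~\cite{DN} build on these form factors.
(iii) The $\bar b$ and the spectator $c$ can annihilate into $c\bar q$ while
radiating a virtual photon. In contrast to $B\to Kl^+l^-$, this tree amplitude
has neither CKM nor color suppression. It is absent from Ref.~\cite{GHL} and
from Eq.~(\ref{lat}).

The importance of (iii) was pointed out by Ju {\em et al.} \cite{Ju}, whose
work is the closest to ours. They evaluated the annihilation diagrams with
Bethe-Salpeter wave functions and free quark propagators, and added the
color-allowed charmonium resonances as a separate term. For the vector mode,
see also Ref.~\cite{Aarfi}. We know of no determination of this amplitude that
does not rest on a model for the bound states.

In this paper we give such a determination for the pseudoscalar modes, leaving
only a $7\%$ term to be estimated with constituent quarks. The tools are known
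from other processes. The vanishing of the point-like term is familiar from
$K\to\pi\gamma^*$ \cite{EPR}, and Ward identities were applied to weak
annihilation in $B\to V\gamma$ in Ref.~\cite{Ward}. Guevara {\em et al.}
\cite{Guevara} related annihilation in $B\to K(\pi)l^+l^-$ to elastic form
factors in resonance chiral theory. Dispersion relations in $q^2$ were used for
rare $B$ and $D$ decays in Ref.~\cite{disp}, and our sum rule is an off-shell
analog of the charge normalization in vector meson dominance \cite{GZ}. What is
new is the representation (\ref{W}), (\ref{Rc}) of the $B_c$ amplitude, the
constraint (\ref{SR}) on its unknown part, and the resulting rates.

Sec.~2 contains the derivation of the annihilation amplitude and its numerical
inputs. The rates and their uncertainties follow in Sec.~3, and we conclude in
Sec.~4.

\section{Formalism and Inputs}

\subsection{Matrix Elements}

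We write the formulas for $B_c^-(p_1)\to P(p_2)l^+l^-$ with $P=D_q^-$, and set
\[
q=p_1-p_2,\qquad M=m_{B_c},\qquad m=m_P,\qquad \Delta=M^2-m^2 .
\]
The sign $\doteq$ denotes equality up to terms proportional to $q^\mu$, which
vanish against the lepton vector current. With
$A^\nu=\bar c\gamma^\nu\gamma_5b$ and $A'^\nu=\bar q\gamma^\nu\gamma_5c$, the
local matrix elements are
\begin{align}
\langle0|A^\nu|B_c\rangle&=if_Bp_1^\nu, &
\langle P|\bar q\gamma^\mu b|B_c\rangle&\doteq2f_+p_1^\mu,\nonumber\\
\langle P|A'^\nu|0\rangle&=-if_Pp_2^\nu, &
\langle P|\bar q\sigma^{\mu\nu}q_\nu b|B_c\rangle&\doteq
\frac{2iq^2f_T}{M+m}\,p_1^\mu. \label{local}
\end{align}
The two mesons have the same phase convention, so that $f_B$, $f_P$ and $f_+$
are all positive. Photon emission from the four-quark operator
$O=[\bar q\gamma_\nu(1-\gamma_5)c][\bar c\gamma^\nu(1-\gamma_5)b]$ is
described by
\begin{equation}
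i\int d^4x\,e^{iqx}\langle P|T\,j^\mu(x)\,O(0)|B_c\rangle,\qquad
j^\mu=\sum_fQ_f\bar f\gamma^\mu f. \label{nonlocal}
\end{equation}
The contraction of the two charm fields of $O$ with $j^\mu$ is the usual charm
loop, which we include in Sec.~3. The annihilation part $H^\mu$ is larger by
one power of $N_c$. At leading order in $1/N_c$ the two color-singlet currents
factorize, and
\begin{equation}
H^\mu=-if_P\,p_{2\nu}T_B^{\mu\nu}+if_B\,p_{1\nu}T_P^{\mu\nu},\label{fact}
\end{equation}
where
\begin{align}
T_B^{\mu\nu}&=i\int d^4x\,e^{iqx}\langle0|T\,j^\mu(x)A^\nu(0)|B_c\rangle,
\nonumber\\
T_P^{\mu\nu}&=i\int d^4x\,e^{iqx}\langle P|T\,j^\mu(x)A'^\nu(0)|0\rangle.
\label{T}
\end{align}
The weak vector currents drop out, because their correlators are proportional
to $\varepsilon^{\mu\nu\alpha\beta}p_{1\alpha}p_{2\beta}$. The correlators in
Eq.~(\ref{T}) are those of full QCD. We test Eq.~(\ref{fact}) against data in
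Sec.~2.4.

\subsection{Ward Identities}

Let $S_B^\mu$ and $S_P^\mu$ be the correlators of Eq.~(\ref{T}) with $A^\nu$
and $A'^\nu$ replaced by $\partial\cdot A$ and $\partial\cdot A'$. By
translation invariance we may put $j^\mu$ at the origin and the axial current
at $y$. The phase then becomes $e^{ip_2y}$ in $T_B$ and $e^{-ip_1y}$ in $T_P$.
We integrate by parts and use
\begin{align*}
\delta(y^0)[A^0(y),j^\mu(0)]&=(Q_b-Q_c)A^\mu\delta^4(y)=-A^\mu\delta^4(y),\\
\delta(y^0)[A'^0(y),j^\mu(0)]&=(Q_c-Q_q)A'^\mu\delta^4(y)=A'^\mu\delta^4(y),
\end{align*}
to obtain
\begin{equation}
p_{2\nu}T_B^{\mu\nu}=if_Bp_1^\mu+iS_B^\mu,\qquad
p_{1\nu}T_P^{\mu\nu}=-if_Pp_2^\mu-iS_P^\mu .
\end{equation}
Hence
\begin{equation}
H^\mu=f_Bf_P(p_1+p_2)^\mu+f_PS_B^\mu+f_BS_P^\mu. \label{HS}
\end{equation}
Both mesons have charge $\hat Q=-1$, and conservation of $j^\mu$ gives
\begin{align}
q_\mu S_B^\mu&=-\langle0|[\hat Q,\partial\cdot A]|B_c\rangle=-f_BM^2,
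\nonumber\\
q_\mu S_P^\mu&=-\langle P|[\hat Q,\partial\cdot A']|0\rangle=f_Pm^2.
\label{VW}
\end{align}
As a check, $q_\mu H^\mu=f_Bf_P(\Delta-M^2+m^2)=0$.

We now introduce invariant functions of $q^2$ by
\begin{equation}
S_B^\mu=-f_BM^2\Big(\frac{2p_1^\mu}{\Delta}F_B+q^\mu G_B\Big),\qquad
S_P^\mu=f_Pm^2\Big(\frac{2p_1^\mu}{\Delta}F_P+q^\mu G_P\Big). \label{FG}
\end{equation}
Since $2p_1\cdot q=\Delta+q^2$, Eq.~(\ref{VW}) reads
$(1+q^2/\Delta)F_i+q^2G_i=1$. No massless hadron couples to $j^\mu$, so $G_i$
is regular at $q^2=0$, and
\begin{equation}
F_B(0)=F_P(0)=1. \label{norm}
\end{equation}
Defining $R_i=(F_i-1)/q^2$ and inserting Eq.~(\ref{FG}) into Eq.~(\ref{HS}),
we find
\begin{equation}
-\frac{8\pi^2a_1}{q^2}H^\mu\doteq2p_1^\mu\,W(q^2),\qquad
W=\frac{8\pi^2a_1f_Bf_P}{\Delta}\left[M^2R_B-m^2R_P\right]. \label{W}
\end{equation}
Here $a_1$ is the Wilson coefficient of $O$, and the prefactor is chosen so
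that $W$ adds to $C_9f_+$. No approximation beyond Eq.~(\ref{fact}) has been
made. The $F_i$ are not elastic form factors, since in each of them one meson
is replaced by a pseudoscalar density far from its pole.

\subsection{Sum Rule}

Every flavor current is separately conserved, and the argument for
Eq.~(\ref{norm}) applies to each. Dropping emission from sea quarks, which is
of higher order in $1/N_c$, we have
\begin{equation}
F_B=\tfrac23F_c+\tfrac13F_b,\qquad F_P=\tfrac23F'_c+\tfrac13F'_q,
\end{equation}
where the subscript names the radiating quark. All four functions equal one at
$q^2=0$. The term $F_c$ dominates $W$, because it is multiplied by $M^2$ and
has the nearby charmonium poles.

We assume the standard analytic and asymptotic behavior for $F_c$. At fixed
$p_2^2=m^2$, its singularities in $q^2$ are the poles at the masses $m_{1,2}$
of $\psi_1=J/\psi$ and $\psi_2=\psi(2S)$, and a cut starting at
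$s_0=4m_{D^0}^2$. The triangle with $D\bar D$ in the cut and a $B^*$ exchanged
has no anomalous threshold on the physical sheet, since
$M^2+m^2<2(m_D^2+m_{B^*}^2)$ \cite{KSW}. At large $|q^2|$, a hard quark
propagator makes $F_c$ fall as $1/q^2$ up to logarithms; see
Eq.~(\ref{tree}). The dispersion relation therefore needs no subtraction:
\begin{equation}
F_c(q^2)=\sum_{n=1,2}\frac{c_nm_n^2}{m_n^2-q^2}
+\int_{s_0}^\infty\frac{s\,d\nu(s)}{s-q^2},\qquad
d\nu=\frac{{\rm Im}F_c(s)}{\pi s}\,ds. \label{DR}
\end{equation}
Setting $q^2=0$ gives the sum rule
\begin{equation}
c_1+c_2+w=1,\qquad w\equiv\int_{s_0}^\infty d\nu. \label{SR}
\end{equation}
Subtracting Eq.~(\ref{SR}) from Eq.~(\ref{DR}), we get
\begin{equation}
R_c=\frac{c_1}{m_1^2-q^2}+\frac{c_2}{m_2^2-q^2}+r(q^2),\qquad
r=\int_{s_0}^\infty\frac{d\nu(s)}{s-q^2}. \label{Rc}
\end{equation}

The residues are products of local matrix elements. We have
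$\langle0|\bar c\gamma^\mu c|\psi_n\rangle=f_nm_n\epsilon^\mu$ and, up to a
phase,
$\langle\psi_n|\partial\cdot A|B_c\rangle=2m_nA_0^{(n)}(m^2)\,
\epsilon^*\!\cdot p_1$, where $A_0^{(n)}$ is the usual pseudoscalar form factor
of $B_c\to\psi_n$. The sum over polarizations gives a pole of modulus
$2f_nm_n^2A_0^{(n)}/(m_n^2-q^2)$ in the coefficient of $p_1^\mu$. Comparison
with Eq.~(\ref{FG}) yields
\begin{equation}
|c_n|=\frac{f_n}{f_B}\,\frac{\Delta}{M^2}\,|A_0^{(n)}(m^2)|. \label{cn}
\end{equation}

We take the signs from the non-relativistic limit. There $c_n$ is a positive
multiple of
$\psi_n(0)\langle\psi_n|e^{i\vec\kappa\cdot\vec r}|\psi_{B_c}\rangle/
\psi_{B_c}(0)$, with $\vec\kappa$ the recoil shift of the internal momentum,
and Eq.~(\ref{SR}) expresses completeness. The overlap of the two nodeless
ground states is positive, so $c_1>0$. For oscillator states with scale
parameters $\beta$ for charmonium and $\omega>\beta$ for the more compact
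$B_c$, the $2S$ term is a positive multiple of
$\frac32(\omega^2-\beta^2)+\beta^2\kappa^2/(\omega^2+\beta^2)$. We thus take
$c_2>0$, and show in Sec.~3 that little depends on this choice.

The sum rule limits the unknown term $r$. Let $w_-\ge0$ be the total weight of
the negative part of $d\nu$, so that the positive part has weight $w+w_-$. For
$q^2<s_0$, the kernel $1/(s-q^2)$ lies between $0$ and $1/(s_0-q^2)$. It
follows that
\begin{equation}
-\frac{w_-}{s_0-q^2}\le r(q^2)\le\frac{w+w_-}{s_0-q^2}, \label{bound}
\end{equation}
whatever the positions and widths of the open-charm resonances.

\subsection{Form factors}

We use the lattice decay constants \cite{fs}
\begin{gather}
f_B=427(6)~{\rm MeV},\qquad f_1=410.4(1.7)~{\rm MeV},\nonumber\\
f_{D_s}=249.9~{\rm MeV},\qquad f_D=212.0~{\rm MeV},\qquad
f_\pi=130.2~{\rm MeV}.
\end{gather}
The lattice $B_c\to J/\psi$ form factor \cite{Jpsi}, given in the Appendix, is
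$A_0^{(1)}=0.48$, $0.62$ and $0.63$ at $m_\pi^2$, $m_D^2$ and $m_{D_s}^2$. We
assign an error of $0.03$ to each. Eq.~(\ref{cn}) then gives $c_1=0.54$ for
$D$ and $0.55$ for $D_s$.

For the $\psi(2S)$, the leptonic widths \cite{PDG} give $f_2=291$~MeV. The
factorized width for a pseudoscalar meson $h$ of momentum $p_h$ is
\begin{equation}
\Gamma(B_c\to\psi_nh)=\frac{G_F^2|V_{cb}V_h|^2}{4\pi}\,
a_1^2f_h^2\,|A_0^{(n)}(m_h^2)|^2\,p_h^3, \label{NL}
\end{equation}
with $V_h$ the CKM element of $h$. The measured ratio
$\Gamma(\psi_2\pi)/\Gamma(\psi_1\pi)=0.254(19)$ \cite{psi2S} then implies
$|A_0^{(2)}(m_\pi^2)|=0.30$. We get $c_2=0.18$ if this form factor is flat up
to $m^2$, and $c_2=0.24$ if it rises like $A_0^{(1)}$. For both final mesons
we adopt
\begin{equation}
c_1=0.55\pm0.04,\qquad c_2=0.21\pm0.04,\qquad w=1-c_1-c_2=0.24. \label{cs}
\end{equation}
For the continuum we take
\begin{equation}
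r=\frac{w}{2}\,\frac{1\pm1}{s_0-q^2}. \label{rest}
\end{equation}
The central value is the midpoint of Eq.~(\ref{bound}) for any $w_-$. The
error covers the whole allowed range if $w_-=0$, and twice the error covers it
if $w_-\le0.12$. We have not proved that $w_-$ is small, so this error is an
assumption. To cancel the two poles at $q^2=3.5$~GeV$^2$, however, one would
need $w_->1.1$, twice the weight of the $J/\psi$.

The other three terms are small, and a tree-level estimate for weakly bound
quarks is enough. Emission from an initial quark with momentum $xp_1$ gives the
factor $(2xp_1^\mu-\gamma\!\cdot\!q\,\gamma^\mu)/(q^2-2xp_1\cdot q)$. The trace
with the spin projector $(\gamma\!\cdot\!p_1+M)\gamma_5$ and the vertex
$\gamma_5$ replaces $\gamma\!\cdot\!q\,\gamma^\mu$ by $q^\mu$. For a final
quark with momentum $xp_2$, the denominator is $q^2+2xp_2\cdot q$. Thus
\begin{equation}
F=\Big[1\mp\frac{(1-x)\,q^2}{x\,\Delta}\Big]^{-1}, \label{tree}
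\end{equation}
with the upper sign for initial and the lower sign for final quarks. Taking
$x$ proportional to the quark mass, we find
\begin{equation}
R_b=\frac1{\Delta m_b/m_c-q^2},\quad
R'_q=\frac{-1}{\Delta m_q/m_c+q^2},\quad
R'_c=\frac{-1}{\Delta m_c/m_q+q^2}. \label{small}
\end{equation}
We use $m_{b,c,s,d}=4.8$, $1.6$, $0.40$ and $0.25$~GeV as in Ref.~\cite{GHL},
and give the sum of these terms a $100\%$ error. The narrow peaks of the light
vector mesons are not included.

Table 1 lists the results for $a_1=1.01$, together with the lattice form
factors of the Appendix. For $D_s$ at $q^2=3.5$~GeV$^2$, the $J/\psi$, the
$\psi(2S)$, the continuum and Eq.~(\ref{small}) supply $68\%$, $16\%$, $9\%$
and $7\%$ of $W$. The equivalent shift of $C_9$ is
\begin{equation}
W/f_+=2.8,\ 3.1,\ 4.0\qquad{\rm at}\quad q^2=1,\ 3.5,\ 6~{\rm GeV}^2 .
\label{shift}
\end{equation}

\begin{table}[ht]
\caption{Local form factors and annihilation amplitudes, with $q^2$ in GeV$^2$
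and $R_c$ in GeV$^{-2}$.}
\begin{center}
\begin{tabular}{|c|c|ccc|c|}\hline
 & & \multicolumn{3}{c|}{$B_c\to D_s$} & $B_c\to D$\\
$q^2$ & $R_c$ & $f_+$ & $f_T$ & $W$ & $W$\\ \hline
0    & 0.0814 & 0.217 & 0.299 & 0.581 & \\
1    & 0.0900 & 0.229 & 0.322 & 0.632 & 0.538\\
2.25 & 0.1037 & 0.247 & 0.353 & 0.715 & 0.605\\
3.5  & 0.1226 & 0.268 & 0.390 & 0.832 & 0.701\\
4.75 & 0.1505 & 0.294 & 0.432 & 1.005 & 0.845\\
6    & 0.1960 & 0.323 & 0.480 & 1.290 & 1.083\\
6.6  & 0.2304 & 0.340 & 0.506 & 1.505 & \\
7.2  & 0.2808 & 0.358 & 0.534 & 1.822 & \\
7.8  & 0.3630 & 0.377 & 0.565 & 2.339 & \\
8.4  & 0.5241 & 0.399 & 0.597 & 3.352 & \\ \hline
\end{tabular}
\end{center}
\end{table}

There are two independent checks. First, the residue of
Eq.~(\ref{nonlocal}) at the $J/\psi$ is the $B_c\to J/\psi D_s$ amplitude,
which we have not used as an input. Eq.~(\ref{NL}) predicts
\begin{equation}
\frac{\Gamma(B_c\to J/\psi D_s)}{\Gamma(B_c\to J/\psi\pi)}
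=\Big(\frac{249.9}{130.2}\Big)^2\Big(\frac{0.63}{0.48}\Big)^2
\Big(\frac{1.82}{2.37}\Big)^3=2.9 .
\end{equation}
ATLAS and LHCb find $2.76\pm0.47$ and $2.90\pm0.62$ \cite{JDs}. Normalized to
the pion mode, the measured modulus of the residue is thus $0.98\pm0.07$ times
the factorized one. We take $a_1=1.01\pm0.10$ to allow for nonfactorizable
terms and QCD penguins.

Second, Eq.~(\ref{tree}) can also be applied to the charm quark in the $B_c$.
It gives $R_c=1/(\Delta m_c/m_b-q^2)=0.092$, $0.120$ and $0.171$~GeV$^{-2}$ at
$q^2=1$, $3.5$ and $6$~GeV$^2$. This estimate is sensitive to $m_c/m_b$, but
it confirms the sign and size of $R_c$ in Table 1. The free-quark diagram and
the sum over color-allowed resonances are two representations of the same
function, and adding them would count it twice.

\section{Decay rates and branching ratios}

With $\lambda_i=V_{ib}V_{iq}^*$, the effective Hamiltonian is
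\begin{align}
{\cal H}={}&-\frac{G_F\alpha\lambda_t}{2\sqrt2\pi}\Big[
\bar q\gamma_\mu(1-\gamma_5)b\;\bar l\gamma^\mu(C_9+C_{10}\gamma_5)l
-\frac{2m_bC_7}{q^2}\,\bar qi\sigma_{\mu\nu}q^\nu(1+\gamma_5)b\;
\bar l\gamma^\mu l\Big]\nonumber\\
&+\frac{G_F}{\sqrt2}\sum_{i=u,c}\lambda_i\,(C_1O_1^i+C_2O_2^i). \label{Heff}
\end{align}
Here $O_2^c=O$ and $O_1^c$ is its color-octet partner, so that $a_1=C_2$. Our
$C_9$ and $C_{10}$ are called $C_8$ and $C_9$ in Ref.~\cite{GHL}.

One-photon exchange with a lepton of charge $-1$ turns the operator $O$ into
$-(4\pi\alpha/q^2)H^\mu\,\bar l\gamma_\mu l$. Dividing by the prefactor in the
first line of Eq.~(\ref{Heff}) and using Eq.~(\ref{W}), we see that $C_9f_+$
is increased by $(-\lambda_c/\lambda_t)W$. This agrees with the general form
of the nonlocal term in Ref.~\cite{BBF}. By unitarity,
$-\lambda_c/\lambda_t=1+\xi$ with $\xi=\lambda_u/\lambda_t$. Neglecting the
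lepton mass, we obtain
\begin{equation}
\frac{d{\rm Br}}{dq^2}=\frac{\tau_{B_c}G_F^2\alpha^2|\lambda_t|^2}
{3\cdot2^9\pi^5M^3}\,\lambda^{3/2}
\left(|V+W+\xi X|^2+|C_{10}f_+|^2\right), \label{rate}
\end{equation}
where $\lambda=[(M+m)^2-q^2][(M-m)^2-q^2]$ and
\begin{equation}
V=(C_9+C_0h_c)f_++\frac{2m_bC_7}{M+m}f_T,\qquad
X=W+C_0(h_c-h_u)f_+ .
\end{equation}
The coefficient of the quark loops is $C_0=\frac43C_1+C_2$, and $h_{c,u}$ are
given in the Appendix. For $B_c^+$ decays $\xi$ is replaced by $\xi^*$. We
quote CP averages.

At $\mu=4.8$~GeV we use \cite{WC}
\[
C_1=-0.263,\quad C_2=1.011,\quad C_7=-0.292,\quad C_9=4.075,\quad
C_{10}=-4.309 .
\]
We also take $\alpha=1/133$ and $\tau_{B_c}=0.510(9)$~ps. For $q=s$ we set
$|\lambda_t|=0.041(1)$ and $\xi=0$, and for $q=d$ we set
$|\lambda_t|=0.0086(2)$ and $\xi=0.01-0.42i$ \cite{PDG}.

The normalization of $W$ in Eq.~(\ref{rate}) can be checked at the $J/\psi$.
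For $D_s$, the pole term is $3.46~{\rm GeV}^2/(m_1^2-q^2-im_1\Gamma_1)$ with
$\Gamma_1=93$~keV, and the area under the peak is $1.3\times10^{-4}$. This
equals the product of ${\rm Br}(B_c\to J/\psi D_s)=2.2\times10^{-3}$ from
Eq.~(\ref{NL}) and ${\rm Br}(J/\psi\to\mu^+\mu^-)=0.060$.

The differential branching ratios are listed in Table 2. Integrating its
entries with Simpson's rule, and with the trapezoidal rule on $[0,1]$, gives
Table 3. The range $[0,8.4]$~GeV$^2$ corresponds to Region I of
Ref.~\cite{GHL}.

\begin{table}[ht]
\caption{$d{\rm Br}/dq^2$ in units of $10^{-9}$~GeV$^{-2}$ for $D_s$ and
$10^{-10}$~GeV$^{-2}$ for $D$. The amplitude $V$ for $D_s$ is also shown.}
\begin{center}
\begin{tabular}{|c|c|cc|cc|}\hline
 & & \multicolumn{2}{c|}{$B_c\to D_sl^+l^-$}
 & \multicolumn{2}{c|}{$B_c\to Dl^+l^-$}\\
$q^2$ & $V$ & $W=0$ & full & $W=0$ & full\\ \hline
0    & 0.859 & 6.22 & 11.4 & & \\
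1    & 0.911 & 6.27 & 11.7 & 2.13 & 3.97\\
2.25 & 0.988 & 6.38 & 12.2 & 2.17 & 4.18\\
3.5  & 1.081 & 6.53 & 13.0 & 2.23 & 4.49\\
4.75 & 1.194 & 6.72 & 14.3 & 2.31 & 4.98\\
6    & 1.331 & 6.94 & 16.5 & 2.41 & 5.81\\
6.6  & 1.408 & 7.06 & 18.2 & & \\
7.2  & 1.494 & 7.19 & 20.9 & & \\
7.8  & 1.590 & 7.32 & 25.6 & & \\
8.4  & 1.699 & 7.47 & 36.4 & & \\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[ht]
\caption{Branching ratios for $l=e,\mu$. The factor $K$ is the ratio of the
full result to that with $W=0$. The two entries from Ref.~\cite{GHL} refer to
its two quark models.}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
Mode & $q^2$ range & earlier & $W=0$ & full & $K$\\ \hline
$10^8\,{\rm Br}(D_sl^+l^-)$ & $[1,6]$ & $2.86(41)$ \cite{HPQCDp}
 & $3.3(6)$ & $\mathbf{6.7(1.2)}$ & $2.0(2)$\\
$10^8\,{\rm Br}(D_sl^+l^-)$ & $[0,8.4]$ & $5.89,\ 5.83$ \cite{GHL}
 & $5.6(1.3)$ & $\mathbf{13.2(2.9)}$ & $2.3(3)$\\
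$10^9\,{\rm Br}(Dl^+l^-)$ & $[1,6]$ & & $1.1(3)$
 & $\mathbf{2.3(5)}$ & $2.1(3)$\\ \hline
\end{tabular}
\end{center}
\end{table}

The errors are propagated linearly and added in quadrature, as shown in
Table 4. We vary $f_+$ and $f_T$ together by $7\%$ for $D_s$, which reproduces
the relative error in Eq.~(\ref{lat}), and by $12\%$ for $D$. For corrections
to the color-suppressed charm loop, we shift $C_9$ by
$\pm3~{\rm GeV}^2/(m_1^2-q^2)$. This exceeds the entire color-suppressed
$J/\psi$ pole, whose numerator is $\frac{16}{3}\pi^2|a_2|f_1^2=2.2$~GeV$^2$
for the effective coefficient $|a_2|\simeq0.25$ seen in $B\to J/\psi K$. The
four sources of error in $W$ together amount to $15\%$ of $W$ in the range
$[1,6]$~GeV$^2$.

\begin{table}[ht]
\caption{Errors of $10^8\,{\rm Br}(B_c^+\to D_s^+l^+l^-)$.}
\begin{center}
\begin{tabular}{|c|ccc|cccc|c|}\hline
$q^2$ range & $f_{+,T}$ & charm loop & $\lambda_t,\tau_{B_c}$ & $a_1$ & $r$
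 & $c_{1,2}$ & Eq.~(\ref{small}) & total\\ \hline
$[1,6]$   & 0.63 & 0.73 & 0.35 & 0.44 & 0.37 & 0.17 & 0.30 & 1.2\\
$[0,8.4]$ & 1.1  & 2.1  & 0.7  & 1.0  & 0.7  & 0.5  & 0.5  & 2.9\\ \hline
\end{tabular}
\end{center}
\end{table}

Our result with $W=0$ lies $15\%$ above Eq.~(\ref{lat}). An offset of this
size can come from the short-distance inputs: for example, a constant
$C_9+C_0h_c=4.21$ with $C_{10}=-4.10$ gives $2.9\times10^{-8}$. The effect of
annihilation should therefore be read from $K$, which compares rates with the
same inputs.

The enhancement does not hinge on the less certain parts of $W$. For $D_s$ in
the range $[1,6]$~GeV$^2$, the $J/\psi$ term alone gives $K=1.65$. Reversing
the sign of $c_2$, with $w$ readjusted by Eq.~(\ref{SR}), gives a central value
$K=1.8$. Nor can the effect be removed by a cut around the resonance, since the
rate is enhanced by a factor of $1.8$ even at $q^2=0$. The shape of the
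spectrum changes too: it rises by $41\%$ between $1$ and $6$~GeV$^2$, compared
with $11\%$ for $W=0$.

For $0.2<q^2<5$~GeV$^2$, Ref.~\cite{Ju} found
${\rm Br}(B_c\to D_s\mu^+\mu^-)=(0.81^{+0.45}_{-0.29})\times10^{-8}$, whereas
Table 2 gives $6.0\times10^{-8}$. With the lattice form factors, the $C_{10}$
term alone contributes $1.7\times10^{-8}$ to this range. Photon exchange cannot
reduce that term, so the model value is too small whatever $W$ may be.

Finally, we note the limits of the method. The bound (\ref{bound}) fails above
the open-charm threshold, so we give no new prediction at high $q^2$ or for
$l=\tau$. For $D_q^*$, the $B_c$ correlator is contracted with a polarization
vector, and the reduction of Sec.~2.2 does not apply. The neutrino modes
receive no photon-exchange contribution.

\section{Conclusions}

We have determined the annihilation amplitude in $B_c^+\to D_{d,s}^+l^+l^-$
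below the $J/\psi$. Its reduction to normalized form factors is exact once the
two color-singlet currents are factorized. The sum rule needs only the standard
analytic and asymptotic behavior in addition. The numerical result further uses
the non-relativistic signs of two residues, and assumes that the open-charm
continuum has no large negative weight. Both inputs could be removed by a
lattice calculation of $F_c$, which has no on-shell charmonium intermediate
state for $q^2<m_{J/\psi}^2$.

For $l=e,\mu$ and $1<q^2<6$~GeV$^2$, we have found
${\rm Br}(B_c^+\to D_s^+l^+l^-)=(6.7\pm1.2)\times10^{-8}$ and
${\rm Br}(B_c^+\to D^+l^+l^-)=(2.3\pm0.5)\times10^{-9}$. Annihilation
multiplies these rates by $2.0\pm0.2$ and $2.1\pm0.3$. For $D_s$ the change is
about seven times the quoted relative error of the lattice prediction. If it
were left out, a measurement in agreement with the SM would be misread as a new
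contribution of about $+3$ to $C_9$.

\section*{Appendix}

The masses are $M=6.2745$, $m_{D_s}=1.9683$ and $m_D=1.8697$~GeV, and
$m_1^2=9.591$, $m_2^2=13.587$ and $s_0=13.91$~GeV$^2$ \cite{PDG}. All
dimensionful numbers below are in powers of GeV. Let
\[
z(t;t_+,t_0)=\frac{\sqrt{t_+-t}-\sqrt{t_+-t_0}}{\sqrt{t_+-t}+\sqrt{t_+-t_0}} .
\]
The central $B_c\to D_s$ form factors of Ref.~\cite{HPQCD}, whose coefficients
are also tabulated in Ref.~\cite{MRD}, are
\begin{equation}
f_+=\frac{0.217-0.559z+5.149z^2}{1-q^2/29.33},\qquad
f_T=\frac{0.299-1.501z+3.579z^2}{1-q^2/29.33},
\end{equation}
with $z=z(q^2;33.38,0)$. Higher powers of $z$ are negligible for $q^2\le8.4$.

For $B_c\to D$ we multiply both functions by $0.86$, the ratio of the lattice
values $f_+(0)=0.186(23)$ and $0.217(18)$. This approximation gives
$\Gamma(B_c\to D^0\mu\nu)/|\eta_{\rm EW}V_{ub}|^2\simeq4.5\times10^{12}$~s$^{-1}$,
against the lattice value $4.43(63)\times10^{12}$~s$^{-1}$ \cite{HPQCD}. For
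$f_T$, which was not calculated there and makes up about an eighth of $V$, the
rescaling is an assumption.

The $B_c\to J/\psi$ form factor of Ref.~\cite{Jpsi} is
\begin{equation}
A_0^{(1)}(t)=\frac{0.1006-0.731z+0.30z^2}{\prod_iz(t;53.14,M_i^2)},\qquad
z=z(t;53.14,10.10),
\end{equation}
with $M_i=6.275$, $6.872$ and $7.25$, again up to negligible higher powers.

With $y=4m_c^2/q^2>1$, the loop functions are
\begin{align}
h_c&=-\frac49\Big(\ln\frac{m_c^2}{\mu^2}-\frac23-y\Big)
-\frac49(2+y)\sqrt{y-1}\,\arctan\frac1{\sqrt{y-1}},\nonumber\\
h_u&=\frac8{27}+\frac49\Big(\ln\frac{\mu^2}{q^2}+i\pi\Big).
\end{align}

\end{document}
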